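\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand\rank{\operatorname{rank}}
\newcommand\tr{\operatorname{tr}}
\newcommand\CM{{\mathcal{M}}}
\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\renewcommand\P{{\mathbb{P}}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Random matrices: Probability of a Prescribed Self-Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_n$ be an $n\times n$ matrix of independent uniform signs, and let $C$ be a symmetric matrix with at least $q\ge1$ positive eigenvalues. For $q\le n/2$ we prove
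$$\P(M_nM_n^T=M_n^TM_n+C)\le 2^{-\binom n2-(1-o(1))q(n-q)},$$
and we determine the optimal exponent in the whole range of $q$. In particular, the sharp bound is $2^{-(3/4+o(1))n^2}$ for invertible $C$, and $2^{-\binom n2-2n+O(\log n)}$ for nonzero $C$.
\end{abstract}

\section{Introduction}

The \emph{self-commutator} of a real square matrix $M$ is $[M,M^T]=MM^T-M^TM$. It is symmetric, has trace zero, and vanishes exactly when $M$ is normal. Let $M_n$ be uniformly distributed over the $n\times n$ \emph{sign matrices}, that is, matrices with entries $\pm1$. Our subject is the following.

\begin{question}\label{question}
How likely is the self-commutator of $M_n$ to equal a given matrix $C$, and how does the answer depend on $C$?
\end{question}

Deneanu and Vu \cite{DV} bounded this probability by $2^{-(0.302+o(1))n^2}$ for every $C$. They conjectured that for $C=0$ the right constant is $1/2$, the value given by the symmetric matrices. Ferber, Jain and Zhao \cite{FJZ} improved the constant slightly. Young \cite{Young} recently settled the conjecture by showing that $M_n$ is normal with probability $2^{-\binom n2+O(n)}$. His proof reduces the equation modulo $4$. A change of $C$ only affects the right-hand sides of his congruences, so that proof gives the same upper bound for every $C$.

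We show that the constant $1/2$ is correct only when $C$ has rank $o(n)$, and we find the best possible bound in terms of the number of positive eigenvalues of $C$. For $0\le q<n$, let
$$\nu_n(q):=\max_C\P\big([M_n,M_n^T]=C\big),$$
where $C$ runs over the real symmetric matrices with at least $q$ positive eigenvalues. Transposing $M_n$ changes the sign of $C$, so one could equally well count negative eigenvalues. Write $d=n-q$ and $n=kd+b$ with integers $k$ and $0\le b<d$, and set
\begin{equation}\label{Phi}
\Phi(n,q):=\tfrac12\big(n^2-kd^2-b^2\big).
\end{equation}
For $q\le n/2$ this is just $q(n-q)$. In what follows $n$ is large, and all implied constants are absolute.

\begin{theorem}\label{main}
Let $0\le q<n$. Let $\eps_q=0$ for even $q$ and $\eps_q=1$ for odd $q$, and put
$$E:=\min\Big\{1+q^2+q\log n,\ \frac{n^2\log\log n}{\log n}\Big\}.$$
Whenever $\nu_n(q)>0$, we have
$$\nu_n(q)=2^{-\binom n2-\Phi(n,q)-\eps_qn+O(E)}.$$
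Moreover, $\nu_n(q)>0$ for all $q\le n-n/\log n$.
\end{theorem}

We have $\Phi(n,q)\ge qn/2$, so $E=o(\Phi(n,q))$ uniformly in $q\ge1$. Thus the theorem identifies asymptotically the gain over the exponent $\binom n2$, however small or large $q$ is. For $q=(1-\delta+o(1))n$ with fixed $0<\delta\le1$, the constant that replaces $0.302$ is
$$1-\tfrac12\big(k\delta^2+(1-k\delta)^2\big),\qquad k=\lfloor1/\delta\rfloor .$$
This is a piecewise quadratic function of $\delta$, equal to $\frac12,\frac34,\frac56,\dots$ at $\delta=1,\frac12,\frac13,\dots$.

\begin{corollary}\label{cor}
For every $n\times n$ real matrix $C$ of rank $r\ge1$,
$$\P(M_nM_n^T=M_n^TM_n+C)\le 2^{-\binom n2-(1-o(1))r(2n-r)/4}.$$
For invertible $C$ this bound is $2^{-(3/4+o(1))n^2}$, and the constant $3/4$ is optimal. Furthermore,
$$\max_{C\ne0}\P(M_nM_n^T=M_n^TM_n+C)=2^{-\binom n2-2n+O(\log n)}.$$
\end{corollary}

The term $q(n-q)$ comes from the following example. Fix a $q\times(n-q)$ sign matrix $B$ of rank $q$, and let $A_1,A_2$ be skew-symmetric with signs off the diagonal. For all $2^{\binom n2-q(n-q)}$ choices of $A_1,A_2$,
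\begin{equation}\label{example}
M=\begin{pmatrix}I+A_1&B\\-B^T&-I+A_2\end{pmatrix}
\quad\text{satisfies}\quad
[M,M^T]=-4\begin{pmatrix}0&B\\B^T&0\end{pmatrix}.
\end{equation}
We do not claim that the error term $E$ is optimal. It seems plausible that $O(n\log n)$ is admissible for all $q\le n/2$, but we prove this only for $q=O(\sqrt{n\log n})$.

The obstacle to passing the constant $1/2$ is that $[M,M^T]=C$ consists of only $\binom{n+1}2$ scalar equations. An argument that gains a factor $1/2$ from each of them cannot go further. Our main tool is a Linearization Lemma (Lemma \ref{lin}). It implies that the sign matrices solving the equation lie on $2^{o(n^2)}$ affine spaces which consist entirely of real solutions. Its proof rests on the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD}. We then show that positive eigenvalues of $C$ force these affine spaces to have small dimension (Lemmas \ref{dim} and \ref{gen}). When $q=o(n)$ we cannot afford the factor $2^{o(n^2)}$, and we remove it by a stability argument.

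\section{Preliminaries}

This section collects the results that we quote, and proves the structural lemmas behind the upper bound.

\subsection{Notation}

Let $\CM(C)$ be the set of $n\times n$ sign matrices with $[M,M^T]=C$. The probability in Question \ref{question} is
\begin{equation}\label{count}
2^{-\binom n2}\cdot 2^{-\binom{n+1}2}|\CM(C)|.
\end{equation}
We write $e_i$ for the standard basis vectors, $\pi_F$ for the orthogonal projection onto a subspace $F$, and $\|\cdot\|$ for the Euclidean or Hilbert--Schmidt norm.

By convexity,
\begin{equation}\label{Phimin}
\Phi(n,q)=\min\Big\{\sum_{a<b}d_ad_b:\ d_a\in\Z,\ 0\le d_a\le n-q,\ \sum_ad_a=n\Big\}.
\end{equation}
In other words, $\Phi(n,q)$ is the least number of edges of a complete multipartite graph on $n$ vertices with parts of size at most $n-q$. All degrees in such a graph are at least $q$. Splitting one vertex off every part adds at most $n$ edges. Hence
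\begin{equation}\label{Phiprop}
\Phi(n,q)\ge qn/2,\qquad \Phi(n,q)\le\Phi(n,q+1)\le\Phi(n,q)+n .
\end{equation}

We need two standard bounds on sign vectors. The first is Odlyzko's \cite{Odl}, and holds because some $k$ coordinates determine all the others.

\begin{lemma}\label{odl}
An affine space of dimension $k$ contains at most $2^k$ sign vectors.
\end{lemma}

The second is a case of the Hal\'asz-type inequality of Ferber, Jain and Zhao \cite{FJZ}. We include the short proof.

\begin{lemma}\label{halasz}
Let $B_1,\dots,B_{64}$ be disjoint index sets of size $j$, and suppose that for each $a$ the vectors $v_i\in\Z^n$, $i\in B_a$, are linearly independent. If the $\xi_i$ are independent uniform signs, then $\P(\sum_i\xi_iv_i=y)\le8^{-j}$ for every $y$.
\end{lemma}

\begin{proof}
Let $\theta$ be uniform in $[0,1]^n$. For each $a$, the numbers $\langle\theta,v_i\rangle$, $i\in B_a$, are independent and uniform modulo $1$. By Fourier inversion and H\"older's inequality, the probability is at most
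$$\prod_{a=1}^{64}\Big(\mathbb E\prod_{i\in B_a}\cos^{64}(2\pi\langle\theta,v_i\rangle)\Big)^{1/64}=\Big(2^{-64}\binom{64}{32}\Big)^j\le8^{-j}.$$
\end{proof}

Disjoint bases will be supplied by the packing theorem of Edmonds \cite{Edm}.

\begin{theorem}\label{edmonds}
Let $(v_i)_{i\in T}$ be a finite family of vectors, and let $r(T')$ be the rank of the subfamily indexed by $T'$. If $|T\setminus T'|\ge\ell\,(r(T)-r(T'))$ for all $T'\subseteq T$, then the family contains $\ell$ disjoint bases of its span.
\end{theorem}

The determinant of a lattice $\Lambda$ is its covolume in its own span, with $\det\{0\}=1$. The dual lattice $\Lambda^*$ is also taken in this span. We call $\Lambda$ \emph{sparse} if all its sublattices, of every rank, have determinant at least $1$. The reverse Minkowski theorem \cite{RSD} reads as follows.

\begin{theorem}\label{rm}
A sparse lattice $\Lambda$ of rank $k\ge1$ satisfies
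$$\sum_{y\in\Lambda}\exp\big(-100\pi(\log k+2)^2\|y\|^2\big)\le 3/2 .$$
In particular, if $k\le2n$, then $\Lambda$ has at most $\exp(O(1+R^2\log^2n))$ vectors of length at most $R$.
\end{theorem}

\subsection{Linearization Lemma}

\begin{definition}
For a real $n\times n$ matrix $M$ and an orthogonal matrix $U$, put
$$N:=M^T-U^TM,\qquad V(M,U):=\{\Delta\in\R^{n\times n}:\ \Delta=U\Delta^T,\ \ \Delta N+(\Delta N)^T=0\}.$$
\end{definition}

To see where this space comes from, suppose that $\Delta=U\Delta^T$. Then
\begin{equation}\label{commute}
\Delta^T=U^T\Delta=\Delta U^T .
\end{equation}
So $\Delta$ commutes with $U$, and $\Delta\Delta^T=\Delta U^T\Delta=\Delta^T\Delta$. Since $\Delta N=\Delta M^T-\Delta^TM$, we get
\begin{equation}\label{expand}
[M+\Delta,(M+\Delta)^T]-[M,M^T]=\Delta N+(\Delta N)^T .
\end{equation}
Thus the self-commutator is constant on $M+V(M,U)$.

\begin{lemma}[Linearization Lemma]\label{lin}
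For every $C$, the set $\CM(C)$ can be partitioned into $2^{O(n^2\log\log n/\log n)}$ classes with the following property. For each class there is an orthogonal matrix $U$ such that, for every member $M$, the class is contained in $M+V(M,U)$.
\end{lemma}

We prepare for the proof with some lattice geometry. Put $m=2n$ and $t=\log^2n$. A subspace $F\subseteq\R^m$ is \emph{rational} if it is spanned by integer vectors. For such $F$ define
$$h(F):=\log\det(F\cap\Z^m),\qquad\psi(F):=h(F)+\dim F\cdot\log t .$$
The number $e^{2h(F)}$ is a positive integer. So $\psi$ is nonnegative and takes finitely many values below any bound. For rational $F\subseteq G$, the lattice
$$\Lambda(G/F):=\pi_{F^\perp}(G\cap\Z^m)$$
spans $G\cap F^\perp$ and has determinant $e^{h(G)-h(F)}$. Its dual consists of the vectors of $G\cap F^\perp$ that have integer inner products with all of $G\cap\Z^m$.

For any rational $F$ and $G$, the projection $\pi_{G^\perp}$ maps $\Lambda(F/(F\cap G))$ injectively onto a sublattice of finite index in $\Lambda((F+G)/G)$. Projections do not increase volume, so $h(F+G)-h(G)\le h(F)-h(F\cap G)$. Therefore
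\begin{equation}\label{submod}
\psi(F+G)+\psi(F\cap G)\le\psi(F)+\psi(G).
\end{equation}

Given a rational $Z$, consider the minimizers of $\psi$ among the rational subspaces containing $Z$. By \eqref{submod} the sum of two minimizers is a minimizer, so there is a largest one. We denote it by $\overline Z$. This is a form of the canonical filtration of Stuhler \cite{Stu} and Grayson \cite{Gra}, which is also used in \cite{RSD}.

\begin{claim}\label{closure}
Let $Z$ be rational and $F=\overline Z$. Then:
\begin{enumerate}
\item[(a)] $F\subseteq\overline{Z'}$ for every rational $Z'\supseteq Z$;
\item[(b)] the lattice $t\Lambda(\R^m/F)$ is sparse;
\item[(c)] the lattice $t^{-1}\Lambda(F/Z)^*$ is sparse.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{closure}]
(a) Let $G=\overline{Z'}$. Since $F\cap G\supseteq Z$, we have $\psi(F\cap G)\ge\psi(F)$. By \eqref{submod}, $\psi(F+G)\le\psi(G)$, and so $F+G=G$.

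(b) A sublattice of $\Lambda(\R^m/F)$ of rank $k$ has finite index in $\Lambda(G/F)$ for some rational $G\supseteq F$ of dimension $\dim F+k$. Its determinant is at least $e^{h(G)-h(F)}$. This is at least $t^{-k}$ because $\psi(G)\ge\psi(F)$.

(c) Let $\Gamma\subseteq\Lambda(F/Z)^*$ be a sublattice of rank $k$. Then $G=F\cap\Gamma^\perp$ is rational, contains $Z$, and has dimension $\dim F-k$. The lattice $\Gamma$ has finite index in $\Lambda(F/G)^*$. So $\det\Gamma\ge e^{h(G)-h(F)}\ge t^k$, again because $\psi(G)\ge\psi(F)$.
\end{proof}

\begin{proof}[Proof of the Linearization Lemma]
For $M\in\CM(C)$, let $x_i=(M^Te_i,Me_i)\in\{\pm1\}^m$ be the $i$th row followed by the $i$th column. With $J=\operatorname{diag}(I_n,-I_n)$, we have
\begin{equation}\label{gram}
\langle x_i,Jx_j\rangle=C_{ij}\qquad(1\le i,j\le n).
\end{equation}
Define the potential
$$\chi(Z):=\psi(\overline Z)+\dim\overline Z\cdot\log t .$$
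Since $\psi(\overline Z)\le\psi(\R^m)=m\log t$, we have $0\le\chi(Z)\le2m\log t$.

Start with $Z=\{0\}$. As long as some $j$ satisfies
$$\chi(Z+\R Jx_j)\ge\chi(Z)+\tfrac14\log n,$$
select the least such $j$ and replace $Z$ by $Z+\R Jx_j$. This stops after at most $8m\log t/\log n=O(n\log\log n/\log n)$ steps. From now on $Z$ is the final subspace and $F=\overline Z$. We attach to $M$ a record in three parts, and we count the possibilities for each part given the earlier ones.

\medskip\noindent\textbf{Part 1: the selected indices $j$ and their vectors $x_j$.}
Each step has at most $n2^m$ outcomes, so there are $2^{O(n^2\log\log n/\log n)}$ possibilities. This part determines $Z$ and $F$. By \eqref{gram}, it also determines $\pi_Zx_i$ for every $i$.

\medskip\noindent\textbf{Part 2: the vectors $\pi_Fx_i$, $1\le i\le n$.}
If two sign vectors $x,x'$ have the same projection onto $Z$, then $\pi_F(x-x')$ belongs to $\Lambda(F/Z)^*$ and has length at most $2\sqrt m$. By Claim \ref{closure}(c) and Theorem \ref{rm}, each $\pi_Fx_i$ has at most
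$$\exp\big(O(1+mt^{-2}\log^2n)\big)=\exp\big(O(n/\log^2n)\big)$$
possible values. So this part has $\exp(O(n^2/\log^2n))$ possibilities.

\medskip\noindent\textbf{Part 3: the vectors $\pi_{F^\perp}Jx_i$, $1\le i\le n$.}
Fix $i$ and let $G=\overline{Z+\R Jx_i}$, which contains $F$ by Claim \ref{closure}(a). The vector $t\pi_{F^\perp}Jx_i$ lies in $\Lambda=t\Lambda(G/F)$, a sublattice of the sparse lattice $t\Lambda(\R^m/F)$. Let $k$ be the rank of $\Lambda$. If $k=0$ the vector is zero, so suppose $k\ge1$. Since the process has stopped,
$$t^k\det\Lambda=\exp\big(\chi(Z+\R Jx_i)-\chi(Z)\big)\le n^{1/4}.$$
As $\det\Lambda\ge1$, this gives $k\le\log n\le t$. By Minkowski's second theorem, the successive minima of $\Lambda$ satisfy
$$\lambda_1\cdots\lambda_k\le k^{k/2}\det\Lambda\le n^{1/4}.$$
On the other hand, $\lambda_1\cdots\lambda_{k-1}\ge1$ by sparseness and Hadamard's inequality. Hence $\lambda_k\le n^{1/4}$.

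It follows that $G\cap F^\perp$ is spanned by at most $\log n$ vectors of $t\Lambda(\R^m/F)$, each of length at most $n^{1/4}$. By Theorem \ref{rm}, there are $\exp(O(\sqrt n\log^3n))$ possibilities for $G$. Distinct points of $\Lambda$ are at distance at least $1$. So, given $G$, the vector $t\pi_{F^\perp}Jx_i$ has at most $(1+2t\sqrt m)^k=\exp(O(\log^2n))$ possible values. In all, this part has $\exp(O(n^{3/2}\log^3n))$ possibilities.

\medskip
Partition $\CM(C)$ according to the record. The number of classes is as claimed. If $M$ and $M'$ are in the same class, then every difference $x_i'-x_i$ lies in
$$W:=\{w\in F^\perp:\ Jw\in F\}.$$
Each $w=(w_1,w_2)\in W$ satisfies $\|w_1\|^2-\|w_2\|^2=\langle w,Jw\rangle=0$. So $w_1\mapsto w_2$ is a well-defined linear isometry on a subspace of $\R^n$. Extend it to an orthogonal matrix $U$, chosen once for the class. Then $\Delta=M'-M$ satisfies $\Delta e_i=U\Delta^Te_i$ for all $i$, that is, $\Delta=U\Delta^T$. By \eqref{expand}, $\Delta\in V(M,U)$.
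\end{proof}

\subsection{A dimension bound}

Fix a real matrix $M$ and an orthogonal matrix $U$, and let $N=M^T-U^TM$ as before. Call a subspace of $\R^n$ \emph{invariant} if both $U$ and $N$ map it into itself. Such a subspace is then also preserved by $U^T=U^{-1}$. We say that $(M,U)$ is \emph{$d$-generated} if there are $d$ vectors that lie in no common proper invariant subspace.

The next proof is modelled on the Frobenius formula for the dimension of a centralizer. A symmetric version of that formula, for one matrix over $\mathbb F_2$, is used in \cite{Young}.

\begin{lemma}[Dimension Lemma]\label{dim}
Let $0\le q<n$. If $(M,U)$ is $(n-q)$-generated, then
$$\dim V(M,U)\le\binom{n+1}2-\Phi(n,q).$$
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_d$ be generators, where $d=n-q$. Let $X_i$ be the smallest invariant subspace containing $g_1,\dots,g_i$, so that $X_0=\{0\}$ and $X_d=\R^n$. Put $\ell_i=\dim X_i-\dim X_{i-1}$.

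Let $\Delta\in V(M,U)$. We have $\Delta U=U\Delta$ and $\Delta N=-N^TU^T\Delta$, and the space $X_i^\perp$ is preserved by $U$, $U^T$ and $N^T$. Therefore
\begin{equation}\label{inv}
\{w:\ \Delta w\in X_i^\perp\}\ \text{ is invariant.}
\end{equation}
Say that $\Delta$ \emph{vanishes at} $\{i,j\}$ if $\Delta X_j\subseteq X_i^\perp$. This is symmetric in $i$ and $j$, because $\Delta^TX_j=\Delta U^TX_j=\Delta X_j$ by \eqref{commute}.

We impose vanishing at the unordered pairs $\{i,j\}$ with $1\le i,j\le d$, including $i=j$, in order of increasing $i+j$. Consider one pair, labelled so that $\ell_i\le\ell_j$, and suppose that $\Delta$ already vanishes at $\{i-1,j\}$ and at $\{i,j-1\}$. Since $\Delta g_j\in X_{i-1}^\perp$, the requirement $\Delta g_j\in X_i^\perp$ amounts to at most $\ell_i$ further linear conditions. Once these hold, the subspace in \eqref{inv} contains $X_{j-1}$ and $g_j$, and hence $X_j$. So $\Delta$ vanishes at $\{i,j\}$.

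At the end $\Delta$ vanishes at $\{d,d\}$, which means $\Delta=0$. With $d_a=|\{i:\ell_i\ge a\}|$ for $a\ge1$, we obtain
$$\dim V(M,U)\le\sum_{i\le j}\min(\ell_i,\ell_j)=\sum_{a}\binom{d_a+1}2=\binom{n+1}2-\sum_{a<b}d_ad_b .$$
Here we used $\sum_ad_a=n$. As $d_a\le d$, the lemma follows from \eqref{Phimin}.
\end{proof}

The eigenvalues of the self-commutator enter through a trace identity.

\begin{lemma}\label{gen}
If $C=[M,M^T]$ has at least $q$ positive eigenvalues, then $(M,U)$ is $(n-q)$-generated for every orthogonal $U$.
\end{lemma}

\begin{proof}
Take a $q$-dimensional subspace on which $C$ is positive definite, and a basis $g_1,\dots,g_{n-q}$ of its orthogonal complement. Let $X$ be an invariant subspace containing this basis. Then $C$ is positive definite on $X^\perp$.

Put $Q=\pi_X$ and $P=I-Q$. Invariance gives $UP=PU$ and $QN^TP=0$. Since $N^T=M-M^TU$, we get $QMP=QM^TPU$, and so $\|QMP\|=\|QM^TP\|$. Also $\|PMP\|=\|PM^TP\|$, by transposition. Hence
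$$\tr(PCP)=\|M^TP\|^2-\|MP\|^2=0 .$$
This forces $X^\perp=\{0\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Sections \ref{s1} and \ref{s2} give two upper bounds on $|\CM(C)|$, one for each term in the definition of $E$. In both, $C$ is a symmetric matrix with at least $q$ positive eigenvalues. Section \ref{s3} gives the matching constructions, and Section \ref{s4} combines the estimates.

\subsection{The first case}\label{s1}

\begin{lemma}\label{first}
For $0\le q<n$,
$$|\CM(C)|\le2^{\binom{n+1}2-\Phi(n,q)+O(n^2\log\log n/\log n)}.$$
\end{lemma}

\begin{proof}
By Lemmas \ref{dim} and \ref{gen}, each class of the Linearization Lemma lies in an affine space of dimension at most $\binom{n+1}2-\Phi(n,q)$. Apply Lemma \ref{odl} and sum over the classes.
\end{proof}

\subsection{The second case}\label{s2}

\begin{lemma}\label{second}
There is an absolute constant $\eta>0$ such that, for $0\le q\le\eta n$,
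$$|\CM(C)|\le2^{\binom{n+1}2-(q+\eps_q)n+O(1+q^2+q\log n)}.$$
\end{lemma}

We first show that a member of a large class is close in rank to a symmetric matrix or to a shifted skew-symmetric matrix. We then count such solutions directly.

\begin{definition}
Let $\lambda\in\{\pm1\}$. A sign matrix $M$ has \emph{type} $(\lambda,s)$ if there is an integer $\mu$ with $|\mu|\le n$, and with $\mu=0$ when $\lambda=1$, such that
$$K:=\tfrac12(M-\lambda M^T)-\mu I$$
has rank $s$. We write $\delta_\lambda=(1-\lambda)/2$.
\end{definition}

The matrix $K$ has integer entries, and $K^T=-\lambda K$. With $L=\frac12(M+\lambda M^T)$ we have $M=L+K+\mu I$ and
\begin{equation}\label{KL}
[M,M^T]=2\lambda(KL-LK).
\end{equation}

\begin{observation}\label{parity}
If $M\in\CM(C)$ has type $(\lambda,s)$, then by \eqref{KL} the quadratic form of $C$ vanishes on $\ker K$. Hence $s\ge q$. If $\lambda=1$, then $K$ is skew-symmetric, so $s$ is even and $s\ge q+\eps_q$.
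\end{observation}

\begin{claim}\label{stab}
Let $M$ be a sign matrix, let $U$ be orthogonal, and let $1\le u\le n/4$ be an integer. If $(M,U)$ is not $(n-u)$-generated, then $M$ has a type $(\lambda,s)$ with $s<2u$.
\end{claim}

\begin{proof}[Proof of Claim \ref{stab}]
By the rational canonical form, the least number of vectors that generate $\R^n$ under a single real matrix is the largest geometric multiplicity of its complex eigenvalues. So each of $U$ and $N$ has an eigenvalue of geometric multiplicity greater than $n-u$. These eigenvalues are real, since $n-u>n/2$. Call them $\lambda\in\{\pm1\}$ and $2\mu$, respectively. Then
$$\tfrac12(M-\lambda M^T)-\mu I=\tfrac12(N^T-2\mu I)+\tfrac12M^T(U-\lambda I)$$
has rank less than $2u\le n/2$.

Thus $\mu$ is an eigenvalue of multiplicity greater than $n/2$ of the matrix $\frac12(M-\lambda M^T)$, whose entries lie in $\{0,\pm1\}$. Its algebraic conjugates have the same multiplicity, so $\mu$ is rational. It is therefore an integer, and $|\mu|\le n$. If $\lambda=1$, the matrix is skew-symmetric and $\mu=0$.
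\end{proof}

\begin{lemma}\label{lowrank}
There is an absolute constant $c\ge1$ such that, for all $\lambda$ and $s$, the number of $M\in\CM(C)$ of type $(\lambda,s)$ is at most
$$2^{\binom{n+1}2-(s+\delta_\lambda)n+c(1+s^2+s\log n)}.$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lowrank}]
There are $2^{\binom{n+1}2}$ sign matrices of type $(1,0)$ and $2\cdot2^{\binom n2}$ of type $(-1,0)$. So assume $s\ge1$. Fix $\mu$, at the cost of a factor $2n+1$. We attach an integer $j$ to each possible $K$, and show that a larger $j$ allows more choices of $K$ but leaves far fewer choices of $M$.

\medskip\noindent\textbf{The columns of $K$.}
Let $v_1,\dots,v_n$ be the columns of $K$, and let $r(\cdot)$ be their rank function. Choose $T\subseteq\{1,\dots,n\}$ maximizing $|T|-64\,r(T)$, and put $j=r(T)\le s$. Comparing $T$ with the full index set gives $|T^c|\le64s$. Comparing $T$ with its subsets gives the hypothesis of Theorem \ref{edmonds} with $\ell=64$. So $T$ contains disjoint sets $B_1,\dots,B_{64}$, each indexing a basis of the span of $(v_i)_{i\in T}$.

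Choose $B_0\subseteq T^c$ of size $s-j$ so that $B_0\cup B_1$ indexes a basis of the column space. Put $R=B_0\cup\dots\cup B_{64}$, so that $|R|\le64s$. For independent uniform signs $\xi_i$ and every $y$,
\begin{equation}\label{atom}
\P\Big(\sum_{i\in R}\xi_iv_i=y\Big)\le2^{-(s-j)}8^{-j}=2^{-s-2j}.
\end{equation}
Indeed, reducing the equation modulo the span of $(v_i)_{i\in T}$ determines the signs on $B_0$, and Lemma \ref{halasz} applies to the remaining ones.

\medskip\noindent\textbf{Counting the matrices $K$ with a given $j$.}
A matrix of rank $\rho$ is determined by any $\rho$ rows and $\rho$ columns that meet in an invertible submatrix. Let $H$ index $s$ independent rows of $K$. Since $K^T=\pm K$, the principal submatrix on $H$ is invertible, and the rows in $H$ determine $K$.

There are $n^{O(s)}$ choices of $H$ and $T$, and each entry of $K$ has at most three possible values. The block $H\times T^c$ has at most $3^{64s^2}$ possibilities. The block $H\times T$ has rank $j$, so it has at most $n^{2j}3^{jn+js}$ possibilities. The number of matrices $K$ is therefore at most
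\begin{equation}\label{countK}
3^{jn}\,2^{O(s^2+s\log n)}.
\end{equation}

\medskip\noindent\textbf{Counting the matrices $M$ with a given $K$.}
Relabel the indices so that $R$ comes last. As in \cite{DV}, we expose one row and column at a time. Since $M-\lambda M^T$ is known, column $a$ determines row $a$, and the diagonal is known if $\lambda=-1$. So at step $a$ only the last $n-a+1-\delta_\lambda$ entries of column $a$ remain to be chosen.

Call step $a$ \emph{good} if $a\notin R$ and $v_a$ is in the span of $v_1,\dots,v_{a-1}$. At least $n-65s$ steps are good. Let step $a$ be good, and let $M,M'\in\CM(C)$ have the given $K$ and the same first $a-1$ columns. By \eqref{KL}, the difference $\Delta=M'-M$ commutes with $K$. For $b<a$ we have $\Delta v_b=K\Delta e_b=0$, and hence
$$K\Delta e_a=\Delta v_a=0 .$$
So the earlier columns determine $KMe_a=\sum_iM_{ia}v_i$. The entries with $i\in R$ are among those still to be chosen. By \eqref{atom}, a good step has at most $2^{n-a+1-\delta_\lambda}\,2^{-s-2j}$ outcomes. Multiplying over all steps, the number of $M$ is at most
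\begin{equation}\label{countM}
2^{\binom{n+1}2-\delta_\lambda n-(s+2j)(n-65s)}=4^{-jn}\,2^{\binom{n+1}2-(s+\delta_\lambda)n+O(s^2)}.
\end{equation}
The lemma follows on multiplying \eqref{countK} by \eqref{countM} and summing over $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{second}]
Take $\eta=1/(32c)$ and $u=\lfloor2\eta n\rfloor$. Consider the classes of the Linearization Lemma, each with its matrix $U$.

Suppose that a class has a member $M$ for which $(M,U)$ is $(n-u)$-generated. By Lemmas \ref{odl} and \ref{dim}, the class has at most $2^{\binom{n+1}2-u(n-u)}$ members. Since $u(n-u)\ge\frac32\eta n^2$, all such classes together contain at most
$$2^{\binom{n+1}2-\frac32\eta n^2+o(n^2)}\le2^{\binom{n+1}2-(q+1)n}$$
matrices.

By Claim \ref{stab}, every other $M\in\CM(C)$ has a type $(\lambda,s)$ with $s<2u\le n/(8c)$. In this range the bound of Lemma \ref{lowrank} drops by a factor of at least $2^{n/2}$ when $s$ increases by one. So for each $\lambda$ the sum over $s$ is at most twice its first term. By Observation \ref{parity}, we may start at $s=q+\eps_q$ for $\lambda=1$, and at $s=q$ for $\lambda=-1$. In both cases $s\le q+1$ and $s+\delta_\lambda\ge q+\eps_q$, which gives the stated bound.
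\end{proof}

\subsection{The lower bounds}\label{s3}

\begin{lemma}\label{low1}
If $s=q+\eps_q\le n/2$, then $\nu_n(q)\ge2^{-\binom n2-sn}$.
\end{lemma}

\begin{proof}
For $s=0$ use the symmetric matrices. Otherwise, fix an $(n-s)\times s$ sign matrix $B$ of rank $s$, and an $s\times s$ skew-symmetric matrix $A$ with signs off the diagonal. Since $s$ is even, $A^2\equiv I\pmod2$, so $A$ is invertible. For every symmetric sign matrix $S$ of order $n-s$,
$$M=\begin{pmatrix}S&B\\B^T&I+A\end{pmatrix}\quad\text{satisfies}\quad[M,M^T]=-2\begin{pmatrix}0&BA\\(BA)^T&0\end{pmatrix}.$$
The right-hand side has $\rank(BA)=s\ge q$ positive eigenvalues. There are $2^{\binom{n-s+1}2}\ge2^{\binom{n+1}2-sn}$ choices of $S$, and \eqref{count} finishes the proof.
\end{proof}

For larger $q$ we want a version of \eqref{example} with many diagonal blocks, each carrying a different multiple of the identity. The diagonal of a sign matrix offers only two such multiples. We obtain more of them, up to an error of small rank, from lines in a finite plane.

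\begin{lemma}\label{low2}
If $q\le n-n/\log n$, then $\nu_n(q)\ge2^{-\binom n2-\Phi(n,q)-O(n^{5/3})}$.
\end{lemma}

\begin{proof}
Let $q'=q+\lceil n^{2/3}\rceil$. Divide the indices into $k=O(\log n)$ blocks of sizes $d_1=\dots=d_{k-1}=n-q'\ge d_k\ge1$. Take a prime $p$ with $\sqrt n\le p\le2\sqrt n$, and identify the indices of block $a$ with $d_a$ distinct points of $\mathbb F_p^2$. Let $Y_a$ be the $d_a\times ap$ incidence matrix between these points and the lines of slopes $1,\dots,a$. Define
$$Y=Y_1\oplus\dots\oplus Y_k,\qquad D=I_{d_1}\oplus2I_{d_2}\oplus\dots\oplus kI_{d_k},\qquad S=I-D+YY^T .$$
Two points lie on at most one of the lines. So $YY^T-D$ is the adjacency matrix of a graph $\mathcal G$, whose edges lie inside the blocks and whose degrees are at most $kp$.

Let $I_{ab}$ be the $d_a\times d_b$ matrix with ones on the main diagonal and zeros elsewhere, and let $\mathbf 1_{ab}$ be the all-ones matrix of the same size. Consider the skew-symmetric matrices $A$ that vanish on the diagonal and on the edges of $\mathcal G$, have signs elsewhere, and have blocks
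$$A_{ab}=2I_{ab}-\mathbf 1_{ab}\qquad(a<b).$$
There are at least $2^{\binom n2-\Phi(n,q')-nkp}$ of them. For each one, $M=S+A$ is a sign matrix, and
$$[M,M^T]=2(AS-SA)=2(DA-AD)+2(AY)Y^T+2Y(AY)^T .$$
The $(a,b)$ block of $2(DA-AD)$ is $-4|a-b|I_{ab}+2|a-b|\mathbf 1_{ab}$, which does not depend on the choice of $A$. The integer matrix $AY$ takes at most $(2n+1)^{nk^2p}=2^{O(n^{3/2}\log^3n)}$ values. By the pigeonhole principle and \eqref{Phiprop}, one of the resulting self-commutators $C$ satisfies
$$|\CM(C)|\ge2^{\binom{n+1}2-\Phi(n,q)-O(n^{5/3})}.$$

It remains to count the positive eigenvalues of $C$. Let $C_0$ be the matrix with blocks $-4|a-b|I_{ab}$. Then $\rank(C-C_0)\le k+2k^2p\le n^{2/3}$. Group the indices by their position within their block. This turns $C_0$ into a direct sum of $d_1$ matrices of the form $(-4|a-b|)_{1\le a,b\le\ell}$. Each of these is positive definite on the hyperplane $\sum_az_a=0$, because there
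$$-\sum_{a,b}|a-b|z_az_b=2\sum_{a=1}^{\ell-1}(z_1+\dots+z_a)^2 .$$
So $C_0$ has at least $n-d_1=q'$ positive eigenvalues, and $C$ has at least $q'-n^{2/3}\ge q$.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
Positivity for $q\le n-n/\log n$ follows from Lemma \ref{low2}. We pass between counts and probabilities by \eqref{count}.

Suppose first that $E=1+q^2+q\log n$. Then $q=o(n)$ and $\Phi(n,q)=qn-q^2$. The upper bound is Lemma \ref{second}, and the lower bound is Lemma \ref{low1}.

Now suppose that $E=n^2\log\log n/\log n$, so that $\eps_qn=O(E)$. The upper bound is Lemma \ref{first}. For $q\le n-n/\log n$ the lower bound is Lemma \ref{low2}. For larger $q$, \eqref{Phiprop} gives $\binom n2+\Phi(n,q)\ge n^2-O(n^2/\log n)$. The lower bound then holds because $\nu_n(q)>0$ implies $\nu_n(q)\ge2^{-n^2}$.
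\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $\CM(C)$ is nonempty, so that $C$ is symmetric with trace zero. Since $|\CM(C)|=|\CM(-C)|$, we may also assume that $C$ has at least $q=\lceil r/2\rceil$ positive eigenvalues. By \eqref{Phi} and \eqref{Phiprop}, $\Phi(n,q)\ge(r(2n-r)-1)/4$. The first bound now follows from Theorem \ref{main} and $E=o(\Phi(n,q))$.

For even $n$, example \eqref{example} with $q=n/2$ gives an invertible $C$ of probability at least $2^{-3n^2/4-n/2}$. So the constant $3/4$ is optimal.

Finally, every nonzero self-commutator has a positive eigenvalue. The maximum over $C\ne0$ is therefore $\nu_n(1)$, and $\Phi(n,1)+\eps_1n=2n-1$.
\end{proof}

\end{document}
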